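\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
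\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Infinite free resolutions of OI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal free resolution of an OI-module resolves a whole sequence of modules $M_n$ over polynomial rings at once. It is usually infinite, so a computation shows only its beginning. We study the entire resolution for an arbitrary finitely generated graded module over a Noetherian polynomial OI-algebra. The $i$-th syzygies are generated in width at most $i$ plus a constant that can be read off from one Gr\"obner basis. The ranks are bounded by a polynomial if the projective dimension of $M_n$ is at most $n$ plus a constant, and otherwise they grow exponentially at rate at least $2$. On the other hand, the Poincar\'e series can be irrational, even with one row of variables.
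\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Three classical questions about an infinite minimal free resolution ask how its generating degrees grow, how its ranks grow, and whether its Poincar\'e series is rational. For the residue field of a local ring, the ranks are polynomially bounded exactly when the ring is a complete intersection \cite{Gul}, and they grow exponentially otherwise. Anick showed that the Poincar\'e series need not be rational \cite{Ani}. An account of this theory is given in \cite{Avr}. Here we address the three questions for every finitely generated graded OI-module $\Mb=(\Mb_n)_{n\ge0}$ over the polynomial OI-algebra $\Pb$ with $c$ rows of variables and coefficients in any field.

These modules were introduced by Nagel and R\"omer \cite{NR19}, who proved that they have resolutions by finitely generated free modules. Fieldsteel and Nagel \cite{FN21} showed that there is a unique minimal resolution $\Fb^\bullet$, and they found explicit resolutions for some monomial and determinantal families \cite{FN21,FN22}. Morrow and Nagel \cite{MN} gave an algorithm for any finite part of $\Fb^\bullet$, and pointed to the problem of estimating in advance the width at which stabilization occurs. In one of their examples the first ranks are $1,2,5,9,14$, and $\Fb^i$ is generated in width $i+4$ for $1\le i\le 4$. None of these results describes $\Fb^i$ for general $\Mb$ and large $i$. For constant coefficients, width bounds of the form $i+C$ are due to Church and Ellenberg for FI-modules \cite{CE} and to Gan and Li for OI-modules \cite{GL}.

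In Section \ref{sec:width} we prove such a bound over $\Pb$. If $\Mb=\Fb/\Nb$, where $\Fb$ is free and generated in widths at most $d$, and $G$ is a Gr\"obner basis of $\Nb$, then $\Fb^i$ is generated in widths at most
\[
i+d+\sum_{g\in G}w(g)
\]
(Theorem \ref{thm:width}). So one run of the OI-Buchberger algorithm of \cite{MN} bounds the stabilization of all syzygy modules.

Section \ref{sec:gap} contains our main result, the OI-Gap Theorem \ref{thm:gap}. It says that there are only two kinds of resolutions. If $\pd\Mb_n-n$ is bounded above, then the ranks are polynomially bounded and every generator of $\Fb^i$ has width $i+O(1)$. Otherwise the ranks grow exponentially at rate at least $2$. In particular, intermediate growth never occurs. Passing to an initial module gives only upper bounds, so the main work is in the lower bound. We extract from $\Mb$ a nonzero complex whose homology is built from tensor powers of a quotient of $K[x_1,\dots,x_c]$, and we locate exponentially many of its syzygies that cannot cancel.

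The equivariant Hilbert series of $\Mb$ is always rational \cite{NR17,KLS,Nag}. In Section \ref{sec:irrational} we show that the Poincar\'e series need not be, even for $c=1$, where the ranks are always polynomially bounded (Theorem \ref{thm:irrational}).

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a field, let $R=K[x_1,\dots,x_c]$ be standard graded, and let $\mf$ be its graded maximal ideal. We follow the terminology of \cite{MN}. Thus $\Pb_n=R^{\otimes n}$, and we call the $j$-th factor the $j$-th \emph{position}. The free module $\Fb^{\OI,d}$ has, in width $n$, a basis $e_\pi$ indexed by the increasing maps $\pi\colon[d]\to[n]$. All modules are graded, and $\Mb$ always denotes a finitely generated $\Pb$-module. For a finite ordered set $S$ we write $\Mb_S$ for the value of $\Mb$ on $S$. The letter $C$ denotes positive constants that are independent of $i$ and $n$.

Let $\overline\Mb_n$ be the quotient of $\Mb_n\otimes_{\Pb_n}K$ by all images of $\Mb_{n-1}$. This is the space of minimal generators in width $n$. We use two known results.

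\begin{thm}[{\cite[Section 6]{NR19}, \cite[Theorem 3.10]{FN21}}]\mbox{}
\begin{enumerate}
\item A submodule $\Nb$ of a finitely generated free module has a finite Gr\"obner basis with respect to any monomial order. That is, its initial module $\ini(\Nb)$ is finitely generated.
\item $\Mb$ has a minimal resolution $\Fb^\bullet$ by finitely generated free modules, unique up to isomorphism. Minimality means that all complexes $\overline{\Fb^\bullet}_n$ have zero differential.
\end{enumerate}
\end{thm}

\begin{defn}
Let $\beta_{i,n}(\Mb)$ be the number of basis elements of $\Fb^i$ of width $n$, and set $\beta_i(\Mb)=\rank\Fb^i$. The \emph{Poincar\'e series} of $\Mb$ is $\sum_i\beta_i(\Mb)s^i$.
\end{defn}

Complexes are indexed homologically, and they are bounded until Section \ref{sec:irrational}. A complex of $\Pb$-modules is \emph{admissible} if its homology is finite-dimensional in each width and degree, and vanishes in all sufficiently small degrees. For a complex $X$ of graded vector spaces put
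\[
h(X)=\sum_{i,j}\dim H_i(X)_j\,s^it^j .
\]
The symbol $\preceq$ denotes coefficientwise inequality. A series with nonnegative coefficients is \emph{tame} if it involves finitely many powers of $s$ and finitely many negative powers of $t$, and its coefficients grow at most polynomially in the exponent of $t$.

The \emph{shift} of a module $\Nb$ is given by $(\Sigma\Nb)_n=\Nb_{n+1}$, with $\Pb_n$ and OI acting on the last $n$ positions. Through the first position, $R$ acts on $\Sigma\Nb$ by endomorphisms. The maps $j\mapsto j+1$ define a morphism $\iota\colon\Nb\to\Sigma\Nb$. The cone of $\iota$ is a standard tool for constant coefficients \cite{CE,GL}. We need the following variants.

\begin{defn}
A \emph{column} is a graded chain map $\gamma\colon U\to E$ from a complex of vector spaces to a complex of finitely generated free $R$-modules. For a complex $\Nb$ of $\Pb$-modules, set
\[
\gamma\Nb=\cone\big(\gamma\otimes\iota\colon U\otimes_K\Nb\longrightarrow E\otimes_R\Sigma\Nb\big).
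\]
For a sequence of columns, set $\Nb\la\gamma_1,\dots,\gamma_m\ra=(\gamma_m\cdots\gamma_1\Nb)_0$.
\end{defn}

The functor $\gamma$ preserves short exact sequences, cones and quasi-isomorphisms. The shift $\Sigma$ is the column $0\to R$.

\begin{rem}\label{rem:cube}
Explicitly, $\Nb\la\gamma_1,\dots,\gamma_m\ra$ is the total complex of the cube
\[
[m]\supseteq S\ \longmapsto\ \Big(\Nb_S\otimes_{\Pb_S}\bigotimes_{j\in S}E_j\Big)\otimes_K\bigotimes_{j\notin S}U_j .
\]
Hence it can be written as a cone with respect to any one of its columns. For sequences of columns $\sigma$ and $\tau$, put
\[
\Nb\la\sigma\,|\,\tau\ra_n=\Nb\la\sigma,\Sigma^n,\tau\ra ,
\]
where $\Sigma^n$ stands for $n$ copies of $\Sigma$. Letting $\Pb_n$ and OI act on the $n$ middle positions makes $\Nb\la\sigma\,|\,\tau\ra$ a complex of $\Pb$-modules. It satisfies $\Nb\la\sigma\,|\,\tau\ra\la\rho\ra\cong\Nb\la\sigma,\rho,\tau\ra$ for every sequence $\rho$.
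\end{rem}

Let $\Kos=(R\otimes\Lambda,\partial)$ be the Koszul complex on $x_1,\dots,x_c$, and let $D$ be the column $K\to\Kos$ that sends $1$ to $1$. For admissible $\Nb$ we write
\[
T_{i,n}(\Nb)=H_i(\Nb\la D^n\ra),\qquad p_n(\Nb)=h(\Nb\la D^n\ra).
\]

\begin{lem}\label{lem:betti}
The $T_{i,n}$ are the left derived functors of $\Mb\mapsto\overline\Mb_n$. In particular, $T_{i,n}(\Mb)\cong\overline{\Fb^i}_n$ has dimension $\beta_{i,n}(\Mb)$.
\end{lem}

\begin{proof}
The functor $\Mb\mapsto\Mb\la D^n\ra$ is exact, and $T_{0,n}(\Mb)=\overline\Mb_n$. Sorting the $e_\pi$ by whether $1$ lies in the image of $\pi$ gives
\[
\Sigma\Fb^{\OI,d}=(R\otimes\Fb^{\OI,d})\oplus(R\otimes\Fb^{\OI,d-1}),
\]
where $\Fb^{\OI,-1}=0$ and $\iota$ is the inclusion of $1\otimes\Fb^{\OI,d}$. So $D\Fb^{\OI,d}\simeq\Fb^{\OI,d-1}$, and $T_{i,n}$ vanishes on free modules for $i>0$.
\end{proof}

It follows that Betti numbers do not change under field extension. In Sections \ref{sec:width} and \ref{sec:gap} we therefore take $K$ algebraically closed. The next lemma relates $\Fb^\bullet$ to the resolutions of the $\Mb_n$. For ideals, the degree estimate in its proof appears in \cite{LNNR}.

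\begin{lem}\label{lem:widthwise}
Suppose $T_{i,n}(\Mb)_j\ne0$. Then $\Tor_{i-k}^{\Pb_{n-k}}(\Mb_{n-k},K)_j\neq0$ for some $0\le k\le n$. Moreover, $j\le C(n+1)$.
\end{lem}

\begin{proof}
The vertex $S$ of the cube $\Mb\la D^n\ra$ is the Koszul complex of $\Mb_S$, shifted homologically by $n-|S|$. This proves the first claim. Write $\Mb=\Fb/\Nb$ with $\Fb$ free of finite rank. There is an $e$ such that each $\ini(\Nb)_n$ is generated by monomials with all exponents at most $e$. By the Taylor resolution, the minimal syzygies of $\Fb_n/\ini(\Nb)_n$ have degree at most $ecn+C$. Hence the same holds for $\Mb_n$.
\end{proof}

\begin{ex}\label{ex:tensor}
For a graded ideal $J\subseteq R$, let $\Tb_J$ be the quotient of $\Pb$ with $(\Tb_J)_n=(R/J)^{\otimes n}$. Put $P_J=\sum_{i,j}\dim\Tor_i^R(J,K)_j\,s^it^j$. Then $\Tb_J\la D^n\ra$ is the $n$-th tensor power of $\cone(K\to\Kos\otimes_RR/J)$. Hence $p_n(\Tb_J)=(sP_J)^n$.
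\end{ex}

\section{Gr\"obner Bases and the OI-Syzygy Theorem}\label{sec:width}

We compare an arbitrary module with the modules $\Tb_J$. To this end we attach a column to every monomial ideal.

\begin{defn}
Let $J\subseteq R$ be a monomial ideal, possibly $0$ or $R$. Split $\Kos\otimes_RR/J$ as an $\mathbb N^c$-graded vector space into the boundaries, a space of cycles representing homology, and a complement of the cycles. Lift the last two summands to $\mathbb N^c$-graded subspaces $H$ and $W$ of $\Kos$, respecting homological degree. Put $U_J=H\oplus W\oplus\partial W$, so that
\begin{equation}\label{eq:complement}
R\otimes\Lambda=U_J\oplus(J\otimes\Lambda).
\end{equation}
Let $\theta_J$ be the column $U_J\hookrightarrow R\otimes\Lambda$, where both sides have \emph{zero} differential.
\end{defn}

The part of $U_J$ in homological degree zero is spanned by the monomials outside $J$. Note also that $\theta_R\Nb=\Lambda\otimes\Sigma\Nb$.

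\begin{lem}\label{lem:recursion}
For every admissible complex $\Nb$ and every monomial ideal $J$,
\[
p_{n+1}(\Nb)\preceq sP_J\cdot p_n(\Nb)+p_n(\theta_J\Nb).
\]
\end{lem}

\begin{proof}
We have $p_{n+1}(\Nb)=p_n(D\Nb)$. If $J=R$, the claim follows by filtering $\Kos$ by homological degree. Assume $J\ne R$. Then $H_0=K$, and $B=K\oplus W\oplus\partial W$ is a subcomplex of $\Kos$ quasi-isomorphic to $K$. So we may replace $D$ by the column $B\to\Kos$. Filter this column by homological degree, and let $\gamma$ be the same map with zero differentials. Then $p_n(D\Nb)\preceq p_n(\gamma\Nb)$. Since $U_J=B\oplus H_{\ge1}$, there is an exact sequence
\[
0\to\gamma\Nb\to\theta_J\Nb\to(H_{\ge1}\otimes\Nb)[1]\to0 .
\]
It remains to observe that $h(H_{\ge1})=sP_J$.
\end{proof}

\begin{lem}\label{lem:initial}
Let $\Mb=\Fb/\Nb$ with $\Fb$ free of finite rank, and let $\Mb'=\Fb/\ini(\Nb)$. If every column of a sequence $\tau$ is $D$ or some $\theta_J$, then $h(\Mb\la\tau\ra)\preceq h(\Mb'\la\tau\ra)$.
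\end{lem}

\begin{proof}
Let $m$ be the length of $\tau$. The vertex $S$ of $\Fb\la\tau\ra$ has the form $\Fb_S\otimes Y_1\otimes\dots\otimes Y_m$ with $\mathbb N^c$-graded vector spaces $Y_j$. Take a monomial $\nu\in\Fb_S$ and basis vectors $y_j\in Y_j$ of multidegree $a_j$. Label $\nu\otimes y_1\otimes\dots\otimes y_m$ by the image of $\nu$ in $\Fb_m$, multiplied by $x^{a_1}\otimes\dots\otimes x^{a_m}$.

The differential preserves labels. So the monomial order defines a filtration of $\Fb\la\tau\ra$, which is finite in each degree. For fixed $y_1,\dots,y_m$, the label is a strictly increasing function of $\nu$. Hence the subcomplex $\Nb\la\tau\ra$ has associated graded complex $\ini(\Nb)\la\tau\ra$, and $\Mb\la\tau\ra$ has associated graded complex $\Mb'\la\tau\ra$.
\end{proof}

We treat monomial modules by reading monomials as words and splitting off one position at a time. This adapts methods used for Hilbert series in \cite{SS,NR17,KLS,Nag}.

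A \emph{letter} is a monomial $a$ of $R$, or a marked copy $a^*$. One letter divides another if the monomials divide and both or neither are marked. A monomial $(a_1\otimes\dots\otimes a_n)e_\pi$ of $\Fb^{\OI,d}$ is the word $(a_1,\dots,a_n)$ with marks on the image of $\pi$. A word $\nu$ lies in the submodule generated by a word $g$ exactly when $g$ arises from $\nu$ by deleting unmarked letters and replacing the remaining letters by divisors.

\begin{defn}
Let $\Qb=\Fb^{\OI,d}/\la g_1,\dots,g_r\ra$ be given together with the words $g_k$. Put $\kappa(\Qb)=d+\sum_kw(g_k)$, where $w$ denotes width. Let $J(\Qb)\subseteq R$ be generated by those first letters of the $g_k$ that are unmarked.

For a letter $\lambda$, which may be marked only if $d\ge1$, define a new presentation $\Qb_\lambda$ as follows. If the first letter of $g_k$ divides $\lambda$, delete that letter. Otherwise keep $g_k$ if $\lambda$ is unmarked, and discard it if $\lambda$ is marked. If $\lambda$ is marked, also replace $d$ by $d-1$.
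\end{defn}

\begin{lem}\label{lem:monomial}
One has $\Sigma\Qb=\bigoplus_\lambda\Qb_\lambda(-\deg\lambda)$. Moreover, $\theta_{J(\Qb)}\Qb\simeq\Lambda\otimes\Qb'$, where $\Qb'$ is a direct sum of twists of modules $\Qb_\lambda$ with $\kappa(\Qb_\lambda)<\kappa(\Qb)$.
\end{lem}

\begin{proof}
A word $\lambda\nu$ vanishes in $\Qb$ if and only if $\nu$ vanishes in $\Qb_\lambda$. This gives the first claim. Put $J=J(\Qb)$. If $\lambda$ is unmarked and not in $J$, then $\Qb_\lambda=\Qb$. For every other letter $\kappa$ decreases. These other summands form an $R$-stable submodule $\Qb'$ of $\Sigma\Qb$ with quotient $R/J\otimes\Qb$. So $\Lambda\otimes\Qb'$ is a subcomplex of $\theta_J\Qb$ with quotient $\cone(U_J\to R/J\otimes\Lambda)\otimes\Qb$. By \eqref{eq:complement}, this quotient is acyclic.
\end{proof}

\begin{thm}[OI-Syzygy Theorem]\label{thm:width}
Let $\Mb=\Fb/\Nb$, where $\Fb$ is free of finite rank and generated in widths at most $d$. Let $G$ be a finite Gr\"obner basis of $\Nb$. Then, for every $i$, the module $\Fb^i$ in the minimal free resolution of $\Mb$ is generated in widths at most
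\[
i+d+\sum_{g\in G}w(g)
\]
and in degrees at most $C(i+1)$.
\end{thm}

\begin{proof}
The module $\Fb/\ini(\Nb)$ is a direct sum of twists of modules $\Qb$ with $\kappa(\Qb)\le d+\sum w(g)$. By Lemmas \ref{lem:betti} and \ref{lem:initial}, it suffices to show that $T_{i,n}(\Qb)\ne0$ implies $n\le i+\kappa(\Qb)$. We use induction on $n$, for all $\Qb$ at once. The case $n=0$ is clear.

Suppose $T_{i,n+1}(\Qb)\neq0$. By Lemmas \ref{lem:recursion} and \ref{lem:monomial} there are two possibilities. Either $T_{i',n}(\Qb)\ne0$ with $i'\le i-1$, or $T_{i',n}(\Qb_\lambda)\ne0$ with $i'\le i$ and $\kappa(\Qb_\lambda)<\kappa(\Qb)$. In both cases $n\le i+\kappa(\Qb)-1$. The degree bound now follows from Lemma \ref{lem:widthwise}.
\end{proof}

For the growth of ranks we need a stronger form of this argument. We identify a sequence of monomial ideals with the corresponding sequence of columns $\theta_J$.

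\begin{defn}
A finite sequence of monomial ideals \emph{kills} $\Mb$ if $\Mb\la\tau\ra$ is acyclic for every sequence $\tau$ of monomial ideals that contains it as a subsequence, not necessarily a consecutive one.
\end{defn}

\begin{prop}\label{prop:kill}
Every finitely generated module $\Mb$ is killed by some sequence.
\end{prop}

\begin{proof}
By Lemma \ref{lem:initial}, we may assume that $\Mb$ is a direct sum of twists of modules $\Qb$. Iterating $\Qb\mapsto\Qb_\lambda$ produces only finitely many presentations, because each relation is discarded or replaced by a suffix. List them as $\Qb^1,\dots,\Qb^\ell$ in order of nonincreasing $\kappa$, and put $J_k=J(\Qb^k)$.

Let $\Cc_k$ be the smallest class of complexes that is closed under cones and quasi-isomorphisms, and that contains $0$ and all $V\otimes\Qb^l$ with $l\ge k$ and $V$ a complex of graded vector spaces. Then $\Mb\in\Cc_1$, and the members of $\Cc_{\ell+1}$ are acyclic. By Lemma \ref{lem:monomial}, every $\theta_J$ preserves every $\Cc_k$, and $\theta_{J_k}$ maps $\Cc_k$ into $\Cc_{k+1}$. So $(J_1,\dots,J_\ell)$ kills $\Mb$.
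\end{proof}

\section{Betti Numbers and the OI-Gap Theorem}\label{sec:gap}

Every killing sequence bounds the Betti numbers from above. We will see that a shortest one also bounds them from below. For an admissible complex $\Nb$ put $\Pc(\Nb)=\sum_np_n(\Nb)z^n$.

\begin{prop}\label{prop:upper}
If $(J_1,\dots,J_\ell)$ kills $\Mb$, then there are tame series $h_1,\dots,h_\ell$ such that
\[
\Pc(\Mb)\preceq\sum_{k=1}^{\ell}\frac{z^{k-1}h_k}{(1-zsP_{J_1})\cdots(1-zsP_{J_k})}.
\]
\end{prop}

\begin{proof}
Put $\Nb^k=\theta_{J_k}\cdots\theta_{J_1}\Mb$ and $h_k=h(\Nb^{k-1}_0)$. The series $h_k$ is tame by Remark \ref{rem:cube}. Lemma \ref{lem:recursion} and induction on the exponent of $z$ give
\[
\Pc(\Nb^{k-1})\preceq\frac{h_k+z\,\Pc(\Nb^k)}{1-zsP_{J_k}} .
\]
Finally, $\Nb^\ell$ is acyclic because $\Nb^\ell_n\otimes\Lambda^{\otimes n}=\Mb\la J_1,\dots,J_\ell,R,\dots,R\ra$.
\end{proof}

\begin{lem}\label{lem:extract}
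Let $J$ be a member of a shortest sequence that kills $\Mb$. Then there is an admissible complex $\Nb$ with the following properties.
\begin{enumerate}
\item $\Nb$ is not acyclic, but $\theta_J\Nb$ is acyclic.
\item There are an integer $m$ and a tame series $g$ such that, for all $n$,
\[
p_n(\Nb)\preceq g\cdot\big(p_n(\Mb)+\dots+p_{n+m}(\Mb)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write the sequence as $(\sigma_0,J,\tau_0)$. Since $(\sigma_0,\tau_0)$ does not kill $\Mb$, there are sequences $\sigma$ and $\tau$, containing $\sigma_0$ and $\tau_0$, such that $\Mb\la\sigma,\tau\ra$ is not acyclic. Put $\Nb=\Mb\la\sigma\,|\,\tau\ra$. Then $\Nb_0$ is not acyclic, whereas
\[
(\theta_J\Nb)_n\otimes\Lambda^{\otimes n}=\Mb\la\sigma,J,R,\dots,R,\tau\ra
\]
is acyclic. This proves (i).

For (ii), fix all columns of a sequence except one. Write $h[\gamma]$ for the series of $\Mb\la\dots,\gamma,\dots\ra$, and $h[\,]$ for the series obtained by omitting that column. Let $\delta$ be the column $0\to\Kos$. For every monomial ideal $I$ we have
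\begin{align*}
h[\theta_I]&\preceq h(\Lambda)\,h[\Sigma]+s\,h(U_I)\,h[\,],\\
h[\Sigma]&\preceq(1-t)^{-c}\,h[\delta],\\
h[\delta]&\preceq h[D]+h[\,].
\end{align*}
The first and third inequalities come from the long exact sequence of a cone. For the second, note that $\Mb\la\dots,\Sigma,\dots\ra$ is a complex of graded $R$-modules with degrees bounded below. The basis of its minimal free resolution is counted by its Koszul homology, that is, by $h[\delta]$.

So each $\theta_I$ can be replaced by $D$ or omitted, at the cost of a tame factor that does not depend on the other columns. Apply this to each of the $m$ columns of $\sigma$ and $\tau$ in $p_n(\Nb)=h(\Mb\la\sigma,D^n,\tau\ra)$.
\end{proof}

We now analyze such a complex $\Nb$. Until the end of Lemma \ref{lem:top}, fix a monomial ideal $J$ that is not principal. Here $0$ and $R$ count as principal. Let $U\subset R$ be the span of the monomials outside $J$, and let $u$ range over these monomials.

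\begin{defn}
An admissible module $\Xb$ is \emph{uniform} if the map $U\otimes\Xb\to\Sigma\Xb$, $u\otimes v\mapsto u\,\iota(v)$, is bijective. In this case the equation
\[
f\,\iota(v)=\sum_uu\,\iota(b_{f,u}v)
\]
defines, for each form $f\in R$, endomorphisms $b_{f,u}$ of $\Xb$ of degree $\deg f-\deg u$.
\end{defn}

Uniform modules are closed under kernels, cokernels and extensions. Morphisms between them commute with the $b_{f,u}$. For uniform $\Xb$, multiplication gives $U^{\otimes n}\otimes\Xb_0\cong\Xb_n$. If $\theta_J\Nb$ is acyclic, then its summand in exterior degree zero shows that $U\otimes\Nb\to\Sigma\Nb$ is a quasi-isomorphism. So $\Nb$ has uniform homology.

\begin{lem}\label{lem:uniform}
Let $\Xb$ be uniform.
\begin{enumerate}
\item The operators $b_{f,u}$ commute with each other.
\item For every $j$, there is a finite filtration of $\Xb$ by uniform submodules in which each quotient either vanishes in degrees at most $j$ or is a twist of some $\Tb_I$, where $I$ is a graded ideal with $R=U\oplus I$.
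\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v\in\Xb_0$, and expand $(f\otimes f')v\in\Xb_2$ one position at a time. Depending on the order, the coefficient of $u\otimes u'$ is $b_{f,u}b_{f',u'}v$ or $b_{f',u'}b_{f,u}v$. Hence the operators commute on $\Xb_0$, which generates $\Xb$.

(ii) Let $B$ be the commutative $\mathbb Z$-graded algebra generated by the $b_{f,u}$. A graded $B$-submodule $V\subseteq\Xb_0$ generates a uniform submodule with components $U^{\otimes n}\otimes V$. Suppose $v\in\Xb_0$ is nonzero and homogeneous of degree at most $j$. Let $V'$ be a maximal graded submodule of $V=Bv$ not containing $v$. Up to twist, $V/V'$ is a quotient ring of $B$ in which all nonzero homogeneous elements are units. Its degrees are bounded below, so it lives in a single degree. Since $K$ is algebraically closed, $\dim V/V'=1$.

The corresponding uniform subquotient is generated by one element of width zero. Its width one component is therefore $R/I$ with $R=U\oplus I$. Thus it is a quotient of a twist of $\Tb_I$, and the Hilbert functions agree. Now apply induction on $\dim(\Xb_0)_{\le j}$ to $V'$ and $\Xb_0/V$.
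\end{proof}

The next two lemmas produce syzygies at the two ends of $\Nb\la D^n\ra$.

\begin{lem}\label{lem:bottom}
Let $\Nb$ be an admissible complex with uniform homology, and let $a$ be minimal with $H_a(\Nb)\ne0$. Let $d\le e$ be the two smallest degrees in a minimal generating set of $J$, counted with multiplicity. Then there is a $j_0$ such that, for all $n$,
\[
\sum_j\dim T_{a+n,n}(\Nb)_j\,t^j\succeq t^{j_0}(t^d+t^e)^n .
\]
\end{lem}

\begin{proof}
For uniform $\Xb$, let $Z(\Xb)$ be the kernel of the surjection $R\otimes\Xb\to\Sigma\Xb$. Put $\Gamma(\Xb)=Z(\Xb)/\mf Z(\Xb)$. Since $\Sigma\Xb\cong U\otimes\Xb$, this defines a right exact functor from uniform modules to uniform modules. We have $D\Xb\simeq(\Kos\otimes_RZ(\Xb))[1]$. So $D\Xb$ has uniform homology, which lies in positive homological degrees, and $H_1(D\Xb)=\Gamma(\Xb)$. Induction on $n$ gives
\[
T_{a+n,n}(\Nb)=\Gamma^n(H_a(\Nb))_0 .
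\]

Let $\Yb$ be the quotient of $H_a(\Nb)$ by the images of all $b_{f,u}$ of positive degree. It is uniform, and it is nonzero because the lowest degree part survives. Moreover, $\Gamma^n(H_a(\Nb))$ surjects onto $\Gamma^n(\Yb)$. The operators of positive degree vanish on $\Yb$, and hence on the subquotient $\Gamma(\Yb)$ of $R\otimes\Yb$. It therefore suffices to prove, for every uniform $\Yb$ on which these operators vanish, that
\begin{equation}\label{eq:double}
h(\Gamma(\Yb)_0)\succeq(t^d+t^e)\,h(\Yb_0).
\end{equation}

Put $V=\Yb_0$ and $Z=Z(\Yb)_0\subseteq R\otimes V$, and let $Z^k=Z\cap(R_{\ge k}\otimes V)$. The map
\[
\zeta\colon J\otimes V\to Z,\qquad f\otimes v\mapsto f\otimes v-\sum_uu\otimes b_{f,u}v
\]
is bijective, its inverse being the projection along $U\otimes V$. Only monomials with $\deg u\ge\deg f$ occur in the sum. Hence $Z^k=\zeta(J_{\ge k}\otimes V)$, and
\begin{equation}\label{eq:count}
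h(Z/Z^k)=h(J_{<k})\,h(V).
\end{equation}
If $d=e$, then $Z/Z^{d+1}$ is a quotient of $Z/\mf Z$, and \eqref{eq:double} follows.

Assume $d<e$, and let $f$ be the generator of degree $d$, so that $J_{<e}=(f)_{<e}$. Consider the $R$-linear map $\psi\colon R\otimes V\to Z$ with $\psi(1\otimes v)=\zeta(f\otimes v)$. Its part of lowest $R$-degree is multiplication by
\[
f-\sum_{\deg u=d}u\,b_{f,u}.
\]
The operators in this sum commute and have degree zero, so they can be triangularized together on each $V_j$. The resulting matrix over $R$ has nonzero diagonal entries because $f\notin U$. Thus $\psi$ induces an injection $R_{<e-d}\otimes V\to Z/Z^e$, which is bijective by \eqref{eq:count}.

It follows that $\mf Z\subseteq\psi(\mf\otimes V)+Z^{e+1}$. Using \eqref{eq:count} again, we obtain
\[
h(Z/\mf Z)\succeq\big(h(J_{\le e})-h((\mf f)_{\le e})\big)\,h(V)\succeq(t^d+t^e)\,h(V).\qedhere
\]
\end{proof}

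\begin{lem}\label{lem:top}
Let $\Nb$ be an admissible complex with nonzero uniform homology. Then for every $n$ there is an $i\ge2n-C$ with $T_{i,n}(\Nb)\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:uniform}, some homology module of $\Nb$ has a twist of some $\Tb_I$ as a uniform subquotient. The ideal $I$ has the Hilbert function of $J$. A graded ideal with the Hilbert function of a principal ideal is principal. So $I$ is not principal, and $p=\pd R/I\ge2$. Let $f_1,\dots,f_r$ be forms generating $I$. Let $\mathcal B$ be the finite set of operators $b_{f_k,u}$ with $\deg u\le\deg f_k$.

Each $b_{f,u}$ lifts to an endomorphism of $\Nb$ in the derived category, namely to the $u$-component of
\[
\Nb\xrightarrow{f\iota}\Sigma\Nb\xleftarrow{\ \simeq\ }U\otimes\Nb .
\]
Its cone has uniform homology, on which $b_{f,u}$ has square zero. Take such cones successively for all members of $\mathcal B$, starting with those of degree zero, and call the result $\Nb'$. All members of $\mathcal B$ act nilpotently on the homology of $\Nb'$.

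We check that $\Nb'$ is not acyclic. The degree zero members of $\mathcal B$ vanish on $\Tb_I$. So they have the joint eigenvalue zero on some finite-dimensional graded piece of $H(\Nb)_0$. This property passes to the cone of any one of them, because its kernel is a quotient of the homology of the cone. An operator of positive degree is not surjective on a nonzero admissible module, so the remaining cones are not acyclic either.

Now let $\Xb$ be any uniform module on which the members of $\mathcal B$ act nilpotently. If $\Tb_{I'}$ occurs in a filtration as in Lemma \ref{lem:uniform}, then $\mathcal B$ annihilates it. So $f_1,\dots,f_r\in I'$, and $I'=I$ by comparing Hilbert functions. Example \ref{ex:tensor}, applied in each degree, gives
\begin{equation}\label{eq:vanish}
T_{i,n}(\Xb)=0\quad\text{for }i>pn .
\end{equation}

Let $\Xb=H_q(\Nb')$ be the highest nonzero homology module. The joint kernel of $\mathcal B$ on $\Xb_0$ is nonzero and stable under all $b_{f,u}$. A nonzero element $v$ of least degree in it is also killed by the operators of negative degree. Hence $I\,\iota(v)=0$, and $v$ generates a twist of $\Tb_I$. By \eqref{eq:vanish} we get, up to twist, injections
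\[
0\ne T_{pn,n}(\Tb_I)\hookrightarrow T_{pn,n}(\Xb)\hookrightarrow T_{q+pn,n}(\Nb').
\]
Since $\Nb'$ arises from $\Nb$ by $|\mathcal B|$ cones, $T_{i,n}(\Nb)\ne0$ for some $i\ge q+pn-|\mathcal B|$.
\end{proof}

The upper and lower bounds now combine to give the dichotomy.

\begin{thm}[OI-Gap Theorem]\label{thm:gap}
Let $\Mb$ be a finitely generated graded $\Pb$-module with minimal free resolution $\Fb^\bullet$. Then exactly one of the following holds, for a suitable constant $C$.
\begin{enumerate}
\item One has $\pd\Mb_n\le n+C$ for all $n$. For all $i$, every basis element of $\Fb^i$ has width between $i-C$ and $i+C$, and
\[
\beta_i(\Mb)\le C(i+1)^C .
\]
\item One has $\pd\Mb_n\ge2n-C$ for infinitely many $n$. For all $i$,
\[
\frac{2^i}{C(i+1)^C}\le\max_{i\le k\le i+C}\beta_k(\Mb)\qquad\text{and}\qquad\beta_i(\Mb)\le C^{i+1}.
\]
\end{enumerate}
Case \textup{(i)} occurs if and only if $\Mb$ is killed by a sequence of principal ideals.
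\end{thm}

\begin{proof}
The two cases exclude each other. Recall that $T_{i,n}(\Mb)$ lives in degrees at most $C(n+1)$ by Lemma \ref{lem:widthwise}. In this range of degrees, each tame series in Proposition \ref{prop:upper} contributes at most a polynomial in $n$. So $\sum_i\beta_{i,n}(\Mb)\le C^{n+1}$. Together with Theorem \ref{thm:width}, this gives $\beta_i(\Mb)\le C^{i+1}$ for every $\Mb$.

Suppose $\Mb$ is killed by a sequence of principal ideals $J_k$. Then each $P_{J_k}$ is zero or a power of $t$. So the denominators in Proposition \ref{prop:upper} involve $z$ and $s$ only through the product $zs$, and their inverses have polynomially bounded coefficients. Hence $\beta_{i,n}(\Mb)$ vanishes unless $|i-n|\le C$, and it is bounded by a polynomial in $n$. In particular, $\Fb^\bullet_n$ is a free resolution of $\Mb_n$ of length at most $n+C$. This is case (i).

Otherwise a shortest killing sequence, which exists by Proposition \ref{prop:kill}, has a member $J$ that is not principal. Let $\Nb$ and $m$ be as in Lemma \ref{lem:extract}. By Lemma \ref{lem:bottom}, the part of $T_{a+n,n}(\Nb)$ in degrees at most $j_0+en$ has dimension at least $2^n$. Lemma \ref{lem:extract}(ii) then yields
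\[
2^n\le C(n+1)^C\sum_{|i-n|\le C}\ \sum_{k=0}^m\beta_{i,n+k}(\Mb).
\]
This is the lower bound in (ii).

Similarly, Lemmas \ref{lem:top} and \ref{lem:extract}(ii) give, for every $n$, integers $n'\le n+m$ and $i\ge2n-C$ with $\beta_{i,n'}(\Mb)\ne0$. By Lemma \ref{lem:widthwise} there is an $l\le n'$ with
\[
\pd\Mb_l\ge l+i-n'\ge l+n-C-m\ge 2l-C-2m .
\]
The second inequality forces $l\to\infty$ as $n\to\infty$. This completes case (ii).
\end{proof}

\begin{cor}\label{cor:gap}\mbox{}
\begin{enumerate}
\item If $\limsup_i\beta_i(\Mb)^{1/i}<2$, then the $\beta_i(\Mb)$ are polynomially bounded.
\item If $c=1$, then the $\beta_i(\Mb)$ are polynomially bounded, and all generators of $\Fb^i$ have width $i+O(1)$.
\item If $\pd\Mb_n-n$ is bounded above, then the sum of the Betti numbers of $\Mb_n$ over $\Pb_n$ is at most $C(n+1)^C2^n$.
\end{enumerate}
\end{cor}

\begin{proof}
Each hypothesis rules out case (ii) of Theorem \ref{thm:gap}. For $c=1$ this is Hilbert's Syzygy Theorem. For the last claim, note that $\Fb^\bullet_n$ has total rank $\sum_{i,k}\binom nk\beta_{i,k}(\Mb)$.
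\end{proof}

\begin{ex}\label{ex:gap}\mbox{}
\begin{enumerate}
\item The first example in \cite[Section 5]{MN} is a submodule $\Nb$ of $\Fb=\Fb^{\OI,1}\oplus\Fb^{\OI,2}$, with $c=2$, whose resolution begins with the ranks $1,2,5,9,14$. The Gr\"obner basis given there has the leading word $(x_1,x_1^*,1)$ in the first summand. In the second summand the leading words are
\[
(x_2^*,x_2,1,1^*)\quad\text{and}\quad(x_1,x_2^*,x_2,1^*).
\]
The only ideals that arise in the proof of Proposition \ref{prop:kill} are $0$, $(x_1)$, $(x_2)$ and $R$. So $\Fb/\Nb$, and hence $\Nb$, is in case (i). The ranks remain polynomially bounded, and the widths remain within a bounded distance of $i$.
\item Let $1\le r\le c$. The quotient of $\Pb_n$ by the $r$-minors of the generic $c\times n$ matrix has projective dimension $(c-r+1)(n-r+1)$ for $n\ge r$. So the OI-resolution grows polynomially for maximal minors and exponentially for all smaller minors.
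\item For $J=(x_1,x_2)$, Example \ref{ex:tensor} shows that $\Tb_J$ has Poincar\'e series $1/(1-2s-s^2)$. Its growth rate is $1+\sqrt2$.
\end{enumerate}
\end{ex}

\section{An Irrational Poincar\'e Series}\label{sec:irrational}

Over a complete intersection, polynomial growth comes with a rational Poincar\'e series. We show that this part of the analogy fails. In this section $c=1$ and $K$ is any field.

Let $V_a(n)$ be the vector space whose basis is the set of $a$-element subsets of $[n]$. Increasing maps act on these bases in the obvious way.

\begin{defn}
A family of linear maps $\alpha_n\colon V_a(n)\to V_b(n)$ is \emph{order-invariant} if its matrix entries satisfy $\alpha_{n'}(\varepsilon Q,\varepsilon P)=\alpha_n(Q,P)$ for all increasing maps $\varepsilon\colon[n]\to[n']$. A family of maps between finite direct sums of such spaces is order-invariant if each block is.
\end{defn}

\begin{lem}\label{lem:realize}
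For every order-invariant family $\alpha$ there are a finitely generated graded module $\Mb$, an integer $k$ and a polynomial $\pi$ such that, for $i\gg0$,
\[
\beta_{i-k}(\Mb)=\pi(i)+\dim\ker\alpha_i+\dim\ker\alpha_{i-1}.
\]
\end{lem}

\begin{proof}
Let $\Lb(a)_n$ be the tensor product of $V_a(n)$ with the Koszul complex on the variables of $\Pb_n$. Denote the usual basis of the Koszul complex by $e_S$, for $S\subseteq[n]$. Then $\Lb(a)$ is a complex of free $\Pb$-modules with homology only in homological degree zero. Its basis elements of width $n$ are the $e_S\otimes P$ with $S\cup P=[n]$. Its rank in homological degree $i$ is the polynomial $\sum_l\binom al\binom{i+l}a$, and $\overline{\Lb(a)}$ has zero differential.

For $Q\subseteq[n]$, let $\partial_Q$ be the product, in increasing order, of the contractions indexed by $Q$. Thus $\partial_Qe_S=\pm e_{S\setminus Q}$ if $Q\subseteq S$, and $\partial_Qe_S=0$ otherwise. To a block $V_a\to V_b$ of $\alpha$ attach the map
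\[
\varphi(e_S\otimes P)=\sum_{Q\subseteq S,\ |Q|=b}\alpha_n(Q,P)\,\partial_Qe_S\otimes Q .
\]
By order-invariance, $\varphi$ is a morphism of $\Pb$-modules. It commutes with the Koszul differential up to the sign $(-1)^b$. So it is a graded chain map from $\Lb(a)$ to $\Lb(b)[b](-b)$. Assemble all blocks into one chain map $\varphi$, and let $\Gb^\bullet$ be its cone.

The element $e_{S\setminus Q}\otimes Q$ is a basis element of width $n$ only if $S=[n]$. Hence $\overline\varphi$ vanishes on all basis elements except the $e_{[n]}\otimes P$. These lie in homological degree $n$, and on them $\overline\varphi$ is given by $\alpha_n$, up to the signs of the rows. Summing over all widths, we find
\[
\dim H_i(\overline{\Gb^\bullet})=\rank\Gb^i-\rank\alpha_i-\rank\alpha_{i-1}.
\]

Choose $k$ such that $\Gb^\bullet$ is exact in homological degrees greater than $k$, and let $\Mb$ be the cokernel of $\Gb^{k+1}\to\Gb^k$. By Lemma \ref{lem:betti}, the displayed number equals $\beta_{i-k}(\Mb)$ for $i>k$. The claim follows because $\rank\Gb^i$ and the dimension of the source of $\alpha_i$ are polynomials for $i\gg0$.
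\end{proof}

\begin{lem}\label{lem:system}
There is an order-invariant family such that, for $n\ge1$, the kernel of $\alpha_n$ is zero if $n+1$ is a power of two and is one-dimensional otherwise.
\end{lem}

\begin{proof}
We describe $\alpha_n$ as a homogeneous linear system. The unknowns are a scalar $y$, functions $Y,A\colon[n]\to K$, and functions $B,G\colon[n]^2\to K$. A function is taken to be zero when one of its arguments is $0$. The equations, for $i,j\in[n]$, are
\begin{align}
Y(i)&=y,\qquad B(i,j)=A(j),\label{eq:s1}\\
G(i,j)&=0\qquad\text{if }i>j,\label{eq:s2}\\
G(i,n)&=Y(i)-Y(i-1),\label{eq:s3}\\
G(i,j-1)&=G(i-1,j)+B(i,j)-B(i-1,j)\qquad\text{if }i<j,\label{eq:s4}\\
A(i)&=G(i,i),\label{eq:s5}\\
0&=B(i,i)-B(i-1,i).\label{eq:s6}
\end{align}

As coordinates we use differences. For instance, we write
\[
G(i,j)=\sum_{i'\le i,\ j'\le j}g(i',j').
\]
Then the coefficient of $g(i',j')$ in $G(i,j)$, $G(i-1,j)$, $G(i,j-1)$ or $G(i,n)$ depends only on the relative order of the indices. The same holds for $Y$, $A$ and $B$. The space with basis $[n]^2$ is $V_1(n)\oplus V_2(n)\oplus V_2(n)$. So the system is order-invariant.

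To solve it, extend $A$ by $A(n+1)=y$ and $A(l)=0$ for $l>n+1$. By \eqref{eq:s1}, the differences $Y(i)-Y(i-1)$ and $B(i,j)-B(i-1,j)$ vanish for $i>1$. For $i=1$ they equal $y$ and $A(j)$. Hence \eqref{eq:s3} and \eqref{eq:s4} say exactly that $G(i,j)=A(i+j)$ for $i\le j$, and \eqref{eq:s2} fixes the other values of $G$.

Now \eqref{eq:s5} reads $A(i)=A(2i)$ for $i\in[n]$. So \eqref{eq:s1}--\eqref{eq:s5} have exactly one solution for each $y$. It satisfies $A(1)=y$ if $n+1$ is a power of two, and $A(1)=0$ otherwise. The remaining equation \eqref{eq:s6} says that $A(1)=0$.
\end{proof}

\begin{thm}\label{thm:irrational}
Over every field, there is a finitely generated graded module over the OI-algebra $\Pb_n=K[x_1,\dots,x_n]$ whose Poincar\'e series has the unit circle as a natural boundary. In particular, this series is not rational.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:realize} to the family of Lemma \ref{lem:system}. The Poincar\'e series of the resulting module differs by a rational function from
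\[
-s^{-k-1}(1+s)\sum_{m\ge1}s^{2^m}.
\]
The lacunary series $\sum_ms^{2^m}$ has the unit circle as its natural boundary.
\end{proof}

We close with what our arguments leave open. In case (ii) of Theorem \ref{thm:gap} they do not determine the exact growth rate. By Example \ref{ex:gap}(iii), the infimum of the rates that occur lies between $2$ and $1+\sqrt2$. The lower bound holds for at least one index in every interval of length $C$, and we do not know whether $\beta_i(\Mb)^{1/i}$ always converges. Nor do our estimates determine the asymptotic Castelnuovo--Mumford regularity of the modules $\Mb_n$, which is the subject of conjectures in \cite{LNNR,Nag}.

\end{document}
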